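\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Zb}{\overline{\mathbb{Z}}_p}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rb}{\overline{\rho}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Finiteness of congruences]{Finiteness of congruences in Hermitian modular forms}
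\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F55, 11F50, 11F80}
\keywords{Hermitian modular forms, $U(p)$ congruences, Ramanujan-type congruences, Taylor--Wiles method}

\begin{abstract}
We prove that a Hermitian cuspidal Hecke eigenform of degree $n\ge 2$ and weight $k>n$, over any imaginary quadratic field, has $U(p)$ congruences or Ramanujan-type congruences for only finitely many primes $p$, unless its Satake parameters contain a string of length $n$, as those of Ikeda lifts and of theta series of rank $n$ do. In fact, for $p$ outside an explicit finite set, there is no congruence modulo $p$ on any arithmetic progression of determinants whose modulus is coprime to the level and the discriminant. The proof applies the Taylor--Wiles method to Fourier--Jacobi coefficients.
\end{abstract}
\maketitle

\section{Introduction}
Congruences for Fourier coefficients of automorphic forms have been studied since Ramanujan's work on partitions. The basic question is whether a prime $p$ can divide all the coefficients in an arithmetic progression. One speaks of a $U(p)$ congruence if the progression is $0 \bmod p$, and of a Ramanujan-type congruence if it is another class modulo $p$. For elliptic modular forms both kinds are analysed with the filtration of Serre and Swinnerton-Dyer. This method was carried over to Siegel modular forms by Choi, Choie and Richter \cite{ccr}, Dewar and Richter \cite{dewar} and Raum and Richter \cite{rr}, and to Hermitian Jacobi forms of index $1$ by Richter and Senadheera \cite{rs}. Meher and Singh \cite{ms} treated Hermitian Jacobi forms of any index and symmetric Hermitian modular forms of degree $2$ over $\Q(i)$. For a form of weight $k<p$, they express the existence of a $U(p)$ congruence by the value of a filtration, and their non-existence theorem for Ramanujan-type congruences leaves out the prime $p=2k-3$. In a related direction, B\"ocherer and Das \cite{bd} obtained non-vanishing modulo large primes of fundamental Fourier coefficients of Siegel modular forms.

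Three questions remain. Does a Hermitian modular form have only finitely many $U(p)$ congruences? What happens at the exceptional prime? Are there congruences on progressions with other moduli? For the partition function the last question is the subject of Ahlgren, Beckwith and Raum \cite{abr}. For an elliptic eigenform, the $U(p)$ congruences occur at the non-ordinary primes, of which there can be infinitely many, and by Serre \cite{serre} there are congruences on suitable progressions modulo every $p$. Maass lifts inherit both features. Hence an answer to these questions has to distinguish lifts from other forms, and the filtration does not do this.

In this paper we answer the three questions in every degree $n\ge 2$ and over every imaginary quadratic field, for moduli coprime to the level $N$ and the discriminant $-d$. Let $F=\sum a_F(T)e(\tr TZ)$ be a cuspidal Hecke eigenform of weight $k>n$ with coefficients in the ring of integers of a number field. We say that $F$ is of lifted type if, at almost all split primes $r$, its Satake parameters contain a string $\alpha,\alpha r,\dots,\alpha r^{n-1}$. This is the case for the lifts of Maass and Ikeda \cite{krieg,ikeda2} and for theta series of lattices of rank $n$. It is never the case for a tempered form. Our main result (Theorem \ref{main}) shows that if $F$ is not of lifted type, then for all $p$ outside an explicit finite set, all primes $\pp\mid p$, all $M$ coprime to $Nd$ and all $b\in \Z$, there is a matrix $T$ with
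$$
\det T\equiv b \pmod M \qquad\text{and}\qquad a_F(T)\not\equiv 0\pmod{\pp}.
$$
The finite set does not depend on $M$, and $M$ may be divisible by any power of $p$. One can even prescribe $T$ modulo $M$, provided that its corank is at most one. In particular $F$ has only finitely many $U(p)$ congruences. To our knowledge this finiteness is new already in degree $2$ over $\Q(i)$.

The proof goes as follows. A congruence for $F$ passes to the elliptic modular forms which occur in the Fourier--Jacobi expansions of the translates of $F$. There it imposes a non-trivial equation on a local Galois deformation ring. On the other hand, we construct enough such elliptic forms to fill a component of the deformation space, and the dimension count of Taylor and Wiles \cite{tw}, in the form due to Kisin \cite{kisin}, gives a contradiction. The construction uses the Brauer homomorphism of Treumann and Venkatesh \cite{tv}. We control the residual Galois representation by a supercuspidal type, in the spirit of the good dihedral primes of Khare and Wintenberger \cite{kw}, and we find this type with Howe's characters of congruence subgroups \cite{howe}. The use of the $q$-expansion principle and of square classes follows Radu \cite{radu}. For moduli prime to $p$ the result is akin to Ihara's lemma for unitary groups \cite{cht,yang}. We do not use that lemma, nor any Galois representation attached to $F$.

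Section 2 contains the basic facts on Hermitian modular forms. In Section 3, we study their reductions modulo $p$. In Section 4, we prove a non-vanishing theorem for elliptic modular forms of Taylor--Wiles level. Section 5 contains two lemmas needed to produce such forms. In Section 6, we prove the main results. In Section 7, we give examples which show that lifts have to be excluded.

\section{Hermitian modular forms}
Let $K$ be an imaginary quadratic field with discriminant $-d$ and ring of integers $\OO$. We put $\OO_\ell=\OO\otimes\Z_\ell$ and $e(z)=e^{2\pi iz}$. We write $A^*$ for the conjugate transpose of $A$, $\Her_n$ for the Hermitian matrices of size $n$, and $\A_f$ for the finite adeles of $\Q$. Let $\psi$ be the character of $\A_f/\widehat{\Z}$ with $\psi(x)=e(-x)$ for $x\in\Q$. The group $G=G_n=SU(n,n)$ is defined by
$$
G(R)=\{g\in SL_{2n}(\OO\otimes R)\mid g^*Jg=J\},\qquad J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.
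$$
Thus $G_1=SL_2$. We denote the standard basis by $e_1,\dots,e_n,f_1,\dots,f_n$ and put
$$
V_+=\langle e_2,\dots,e_n\rangle,\qquad V_0=\langle e_1,f_1\rangle,\qquad V_-=\langle f_2,\dots,f_n\rangle .
$$
We embed $SL_2$ in $G$ by letting it act on $V_0$. If $\ell$ splits in $K$, we fix a prime above $\ell$ and use it to identify $G(\Q_\ell)$ with $SL_{2n}(\Q_\ell)$.

Let $S_k^n$ be the space of all Hermitian cusp forms of degree $n$ and weight $k$ on congruence subgroups of $G(\Z)$. A form has level $N$ if it is invariant under the principal congruence subgroup of level $N$. Each $F\in S_k^n$ has a Fourier expansion
$$
F(Z)=\sum_{0<T\in\Her_n(K)}a_F(T)e(\tr TZ).
$$
By strong approximation, $G(\A_f)$ acts smoothly on $S_k^n$ by $gF=F|_k\gamma^{-1}$, where $\gamma\in G(\Q)$ is sufficiently close to $g$. Put
$$
\mathbf n(B)=\begin{pmatrix}I_n&B\\0&I_n\end{pmatrix},\qquad \mathbf m(A)=\begin{pmatrix}A&0\\0&A^{*-1}\end{pmatrix}.
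$$
For $B\in \Her_n(K\otimes\A_f)$ and $A\in SL_n(K)$ we have
\begin{equation}\label{action}
a_{\mathbf n(B)F}(T)=\psi(\tr TB)\,a_F(T),\qquad a_{\mathbf m(A)F}(T)=a_F(A^*TA).
\end{equation}

Let $\Omega$ be a compact open subset of $\prod_{\ell\mid M}\Her_n(K\otimes \Q_\ell)$, and let $F_\Omega$ be the part of the Fourier series of $F$ with $T\in\Omega$. By \eqref{action}, $F_\Omega$ is a finite linear combination of translates $\mathbf n(B)F$ with $B$ supported at the primes dividing $M$. Hence $F_\Omega\in S_k^n$ and
\begin{equation}\label{commute}
(gF)_\Omega=g(F_\Omega)\qquad\text{for } g\in G(\Q_\ell),\ \ell\nmid M.
\end{equation}

\subsection{Fourier--Jacobi coefficients and their theta components}
Let $n=a+b$, let $S\in\Her_b(K)$ be positive definite and let $x\in M_{a,b}(K)$. The theta components of the Fourier--Jacobi coefficient of index $S$ are
$$
h_{S,x}(F)(\tau)=\sum_{0<D\in\Her_a(K)}a_F\begin{pmatrix}D+xSx^*&xS\\Sx^*&S\end{pmatrix}e(\tr D\tau).
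$$
The matrix in this formula has determinant $\det D\det S$. The next lemma collects the standard properties of the theta decomposition and of the Weil representation. We refer to \cite{haverkamp,ikeda1} and \cite[Appendix]{shimura}.

\begin{lem}\label{theta}
Let $F\in S_k^n$.
\begin{enumerate}
\item We have $h_{S,x}(F)\in S_{k-b}^a$. The map $x\mapsto h_{S,x}(F)$ extends to a locally constant function of compact support on $M_{a,b}(K\otimes\A_f)$.
\item Suppose that $\ell\nmid d$, that $F$ has level prime to $\ell$ and that $S\in GL_b(\OO_\ell)$. Then $h_{S,x}(F)$ has level prime to $\ell$. As a function of $x_\ell$, it is constant on $M_{a,b}(\OO_\ell)$ and zero elsewhere.
\item Let $a=1$. For a Schwartz function $\varphi$ on $(K\otimes\A_f)^{n-1}$ put $h(F,S,\varphi)=\int\varphi(x)h_{S,x}(F)\,dx$, where each $\OO_\ell^{n-1}$ has volume $1$. Then
$$
g\,h(F,S,\varphi)=h(gF,S,\omega_S(g)\varphi)\qquad (g\in SL_2(\A_f)),
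$$
where $\omega_S$ is the Weil representation dual to that of the theta series of $S$.
\item The group $\omega_S(SL_2(\Z_\ell))$ preserves the functions with values in $\overline{\Z}[1/\ell]$. Let $\ell\nmid d$, and let $\Lambda$ be an $\OO_\ell$-lattice whose dual with respect to $S$ satisfies $\ell^c\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$. Then the functions on $\Lambda^\vee/\Lambda$ are fixed by the principal congruence subgroup of level $\ell^c$.
\end{enumerate}
\end{lem}

We need two families of elements of $G$. For a row vector $y$ of length $n-1$ and for $u$ with $u\overline u=1$, put
$$
\mathbf t(y)=\mathbf m\begin{pmatrix}1&0\\y^*&I_{n-1}\end{pmatrix},\qquad \mathbf z(u)=\mathbf m\big(\diag(u^{n-1},u^{-1},\dots,u^{-1})\big).
$$
Then $\mathbf z(u)$ acts as $u^{n-1}$ on $V_0$ and as $u^{-1}$ on $V_\pm$. For $a=1$, $y$ adelic and $u\in K$, formula \eqref{action} gives
\begin{equation}\label{rotate}
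h_{S,x}(\mathbf t(y)F)=h_{S,x+y}(F),\qquad h_{S,x}(\mathbf z(u)F)=h_{S,u^{-n}x}(F).
\end{equation}

\subsection{Hecke operators}
For a split prime $r\nmid N$, the Hecke algebra $\mathcal H_r=\Z[G(\Z_r)\backslash G(\Q_r)/G(\Z_r)]$ acts semisimply on the cusp forms of level $N$. This finite dimensional space has a basis of forms with algebraic Fourier coefficients in which all these operators, for all $r$, have entries in one number field \cite{shimura}.

An eigenform $F$ of $\mathcal H_r$ has Satake parameters $\alpha_1,\dots,\alpha_{2n}$. They are defined up to a common factor, and we take $\alpha_1=1$. A string of length $m$ is a set of the form $\{\alpha,\alpha r,\dots,\alpha r^{m-1}\}$.

\begin{defn}
Let $r\nmid N$ be an odd split prime. We say that $F$ is regular at $r$ if it is an eigenform of $\mathcal H_r$ whose Satake parameters contain no string of length $n$. An eigenform of all the $\mathcal H_r$ is of lifted type if it is regular at only finitely many primes.
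\end{defn}

By Zelevinsky \cite{zel}, the Satake parameters decompose into pairwise unlinked strings, and the spherical representation of $GL_{2n}(\Q_r)$ with these parameters is
$$
\pi_r=\Ind_P^{GL_{2n}(\Q_r)}\mu .
$$
Here the block sizes of the parabolic subgroup $P$ are the lengths of the strings, and $\mu$ is an unramified character. If $F$ is regular at $r$, all blocks have size less than $n$. The representation of $G(\Q_r)$ generated by $F$ is unitary, and it is generated by a spherical eigenvector. So it is irreducible, and it is a summand of the restriction of $\pi_r$.

\section{Hermitian modular forms modulo $p$}
From now on $p\ge7$ is a prime. We fix an isomorphism $\mathbb C\cong\overline{\Q}_p$ and denote by $\pp$ the maximal ideal of $\Zb$. A form $F$ is called integral if its Fourier coefficients lie in $\Zb$. Its reduction $\overline F$ is then a formal series over $\Fb$.

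\begin{lem}\label{integral}
Let $\ell\ne p$ be a prime, which is split if $n>1$. Then $G_n(\Q_\ell)$ preserves the integral forms in $S_k^n$, and also those which are $\equiv0\pmod\pp$. Hence it acts on the reductions.
\end{lem}
\begin{proof}
Let $n=1$. The group $SL_2(\Q_\ell)$ is generated by the $\mathbf n(B)$ and by $SL_2(\Z_\ell)$. An element of $SL_2(\Z_\ell)$ acts on a given form as a matrix in $SL_2(\Z)$ which is congruent to $I_2$ modulo a high power of $p$. By the $q$-expansion principle \cite[VII, Corollaire 3.12]{dr}, which allows $p$ to divide the level, such a matrix does not change the least valuation of the Fourier coefficients.

Let $n>1$. Then $G(\Q_\ell)$ is generated by $SL_2(\Z_\ell)$ and by the $\mathbf m(A)$ with $A\in SL_n(K\otimes\Q_\ell)$. The latter permute the coefficients, by \eqref{action} and strong approximation for $SL_n$. If $g\in SL_2(\Z_\ell)$, then by Lemma \ref{theta} each $h_{S,x}(gF)$ is a $\overline\Z[1/\ell]$-linear combination of forms $g\,h_{S,x'}(F)$. So the assertion follows from the case $n=1$.
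\end{proof}

We recall some facts on elliptic modular forms modulo $p$ of level prime to $p$ \cite{katz}. Let $\theta=(2\pi i)^{-1}d/d\tau$ and let $\mathrm{fil}$ denote the filtration. Then $\mathrm{fil}(\theta f)\le \mathrm{fil}(f)+p+1$, with equality if $p\nmid \mathrm{fil}(f)$, and $\mathrm{fil}(f(p\tau))=p\,\mathrm{fil}(f)$. A nonzero cusp form of weight $0<w<p$ has filtration $w$, and so it is not killed by $\theta$.

\begin{lem}\label{sieve}
Let $p\mid M$ and let $f\in S_w^1$ be integral, of level prime to $M$, with $\overline f\ne0$. Then $\overline f$ has a nonzero coefficient whose index is a unit at all primes $\ell\mid M$, $\ell\neq p$. If $0<w<p$, the index can be taken to be a unit at $p$ as well.
\end{lem}
\begin{proof}
Let $\ell\mid M$, $\ell\ne p$. If all indices of $\overline f$ were divisible by $\ell$, then $\overline f$ would be fixed by $\mathbf n(\ell^{-1})\in SL_2(\Q_\ell)$ and by $SL_2(\Z_\ell)$. These generate $SL_2(\Q_\ell)$, and \eqref{action} would give $\overline f=0$. So removing the indices divisible by $\ell$ leaves a form with nonzero reduction, and it changes the level only at $\ell$. We do this for each $\ell$ in turn. If $0<w<p$, the resulting form is not killed by $\theta$.
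\end{proof}

\begin{lem}\label{index}
Let $p\mid M$, $(M,d)=1$ and $n\le k<p$. Let $F\in S_k^n$ be integral, of level prime to $M$, with $\overline F\ne0$. Then there is $T$ with $a_F(T)\not\equiv0\pmod\pp$, all of whose lower right principal minors are units at the primes dividing $M$.
\end{lem}
\begin{proof}
We use induction on $n$. The case $n=1$ is Lemma \ref{sieve}. Let $n>1$ and $a_F(T_1)\not\equiv0$. Only finitely many indices of $F$ have the same diagonal as $T_1$. Restrict the Fourier series of $F$ to the class of $T_1$ modulo a high power of a prime not dividing $M$, so that $T_1$ is the only one of them which remains. Now sum $a_F(T)e(T_{nn}\tau)$ over the remaining $T$ which have the same upper left block of size $n-1$ as $T_1$. This sum is a Fourier coefficient of a restriction to block diagonal $Z$. So it is an elliptic cusp form of weight $k$ and level prime to $M$, and its reduction is nonzero.

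By Lemma \ref{sieve}, there is $T$ with $a_F(T)\not\equiv0$ for which $t=T_{nn}$ is a unit at $M$. Hence some $h_{t,x}(F)\in S_{k-1}^{n-1}$ has nonzero reduction. Its level is prime to $M$ by Lemma \ref{theta}, and we apply the induction hypothesis to it.
\end{proof}

\subsection{Large representations}
Let $n\ge2$ and let $r\ne p$ be an odd split prime. Put
$$
E=\begin{pmatrix}0&-r\\1&-r\end{pmatrix}.
$$
We call $X\in M_{2n}(\Q_r)$ special if it has trace zero and, with respect to $V_+\oplus V_0\oplus V_-$,
$$
X=\begin{pmatrix}*&*&*\\0&E&*\\C&0&*\end{pmatrix}\qquad\text{with } C \text{ invertible}.
$$
Let $U_j$ be the principal congruence subgroup of level $r^j$ in $SL_{2n}(\Z_r)$. For large $i$, the formula
$$
\epsilon_{X,i}(g)=\psi\big(r^{-3i}\tr(X(g-1))\big)
$$
defines a character of $U_{2i}$. Its values are roots of unity of $r$-power order, so we may also view it modulo $\pp$.

\begin{defn}
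A smooth representation of $G(\Q_r)$ over $\Fb$ is large if there is a special $X$ such that, for infinitely many $i$, it contains a nonzero vector on which $U_{2i}$ acts by $\epsilon_{X,i}$.
\end{defn}

Since $U_{2i}$ is a pro-$r$ group, a representation with a large subquotient is large.

Let $F$ be integral and regular at $r$, with $\overline F\ne0$. Its Hecke eigenvalues lie in $\Zb$, so the $\alpha_j$ are units. We say that $\pp$ is \emph{good at $r$} if $p\ne r$ and $\overline\pi_r=\Ind_P\overline\mu$ is irreducible. By a theorem of M\'inguez and S\'echerre \cite{minguez}, $\overline\pi_r$ is irreducible if and only if the strings remain unlinked modulo $\pp$. In particular, each of the following conditions is sufficient:
\begin{itemize}
\item $\alpha_i\not\equiv r\alpha_j\pmod\pp$ for all $i\ne j$;
\item $\pp$ divides none of the nonzero numbers $\alpha_i-r^a\alpha_j$ with $1\le i,j\le 2n$ and $|a|\le4n$.
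\end{itemize}
The second condition holds for all but finitely many $p$.

\begin{prop}\label{large}
Let $F$ be integral and regular at $r$, and let $\pp$ be good at $r$. Then every nonzero subrepresentation of the $G(\Q_r)$-representation generated by $\overline F$ is large.
\end{prop}
\begin{proof}
We first find a special $X$ in the Lie algebra of the unipotent radical of a conjugate $P'$ of $P$. If $n=2$, then $P$ is a Borel subgroup and $X$ only has to be nilpotent. Let $v$ be a cyclic vector for $E$. For
$$
X=\begin{pmatrix}a&y&c\\0&E&v\\1&0&0\end{pmatrix}
$$
we have $\det(t-X)=(t^2-at-c)\det(t-E)-y\,\mathrm{adj}(t-E)\,v$. As the row vector $y$ varies, the last term runs over all polynomials of degree at most $1$. Dividing $t^4$ by $\det(t-E)$, we find $a,c,y$ for which $X$ is nilpotent.

If $n\ge3$, let $X$ be the direct sum of
$$
\begin{pmatrix}-E&-E^3&-E^2\\0&E&I_2\\I_2&0&0\end{pmatrix}\quad\text{on }\langle e_2,e_3\rangle\oplus V_0\oplus\langle f_2,f_3\rangle
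$$
and of the maps $e_j\mapsto f_j\mapsto0$ for $j\ge4$. It is special and nilpotent of Jordan type $(3,3,2,\dots,2)$. The transposed partition $(n-1,n-1,2)$ dominates every partition of $2n$ with parts less than $n$. So $P'$ exists.

Now $\tr(XY)=0$ for all $Y$ in the Lie algebra of $P'$. Let $i$ be large and $j=\lceil7i/4\rceil$. The formula for $\epsilon_{X,i}$ defines a character of $U_j$, which is trivial on $P'\cap U_j$. Realise $\overline\pi_r$ as induced from an unramified character of $P'$. It contains a function supported on the open set $P'U_j$ whose restriction to $U_j$ is $\epsilon_{X,i}$. This function is an eigenvector of $U_j$ with character $\epsilon_{X,i}$.

By Clifford's theorem, the restriction of $\overline\pi_r$ to $G(\Q_r)$ is a finite sum of irreducible representations which are conjugate under $GL_{2n}(\Q_r)$. One of them contains such eigenvectors for infinitely many $i$. Any other is its conjugate by a diagonal matrix $g$ which only rescales $e_2$. The matrix $gXg^{-1}$ is special, and $gU_jg^{-1}\supset U_{2i}$ for large $i$. So all these summands are large.

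Finally, the representation generated by $\overline F$ is a quotient of the reduction of the finitely generated lattice $\Zb[G(\Q_r)]F$ in a summand of $\pi_r$. By the Brauer--Nesbitt principle \cite[II.5.11]{vigneras}, it has finite length and its irreducible subquotients occur in $\overline\pi_r$. The proposition follows.
\end{proof}

The next result explains the choice of the characters $\epsilon_{X,i}$. We denote by $I_\ell$ an inertia group at $\ell$ in the absolute Galois group $\Gal_\Q$.

\begin{prop}\label{type}
Let $X$ be special and let $i$ be sufficiently large. Suppose that $U_{2i}$ acts on $F'\in S_k^n$ by $\epsilon_{X,i}$, where $k>n$, and that $h=h_{S,x}(F')\ne0$, where $S$ has size $n-1$.
\begin{enumerate}
\item We have $x\in\OO_r^{n-1}$, and $\mathbf t(y)F'=F'$ for $y\in r^{2i}\OO_r^{n-1}$.
\item Let $L$ be a level of $h$. If a newform occurs in $h(L\tau)\in S_{k-n+1}(\Gamma_1(L^2))$, then its Galois representation modulo $\pp$ is irreducible on $I_r$.
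\end{enumerate}
\end{prop}
\begin{proof}
Put $\Lambda=r^{2i}\OO_r^{n-1}$. Because of the two zero blocks of $X$, the character $\epsilon_{X,i}$ is trivial on $\mathbf t(y)$ for $y\in\Lambda$. Next apply \eqref{action} to the elements $\mathbf n(B)\in U_{2i}$ with $B_{11}=0$. We get $xS\in r^{-2i}\OO_r^{n-1}$, that is, $x\in\Lambda^\vee$. We also get $S\equiv r^{-3i}C\pmod{r^{-2i}}$ at the chosen prime above $r$. Hence $r^{3i+c}S$ and $r^{c-3i}S^{-1}$ are integral at $r$, for a constant $c$ depending only on $X$. For large $i$ it follows that
$$
\Lambda\subset\Lambda^\vee\subset\OO_r^{n-1}=r^{-2i}\Lambda .
$$
This proves (1). By parts (3) and (4) of Lemma \ref{theta}, it also shows that $U_{2i}\cap SL_2$ acts on $h$ by $g\mapsto\psi(r^{-3i}\tr(E(g-1)))$.

Let $\sigma$ be an irreducible representation of $GL_2(\Q_r)$ containing this character. Let $E_0=E+\frac r2I_2$ be the traceless part of $E$. Since $r$ is odd, a twist of $\sigma$ contains the character $\psi(r^{-3i}\tr(E_0(g-1)))$ of $1+r^{2i}M_2(\Z_r)$. The matrix $E_0$ generates the radical of an Iwahori order, so this twist contains a ramified simple stratum. By \cite[\S\S14, 20, 34]{bh}, $\sigma$ is therefore supercuspidal, and its parameter is induced from a character $\eta$ of a ramified quadratic extension which differs from its conjugate $\eta'$ on wild inertia. On wild inertia $\eta/\eta'$ has $r$-power order, so it remains non-trivial modulo $\pp$. Thus the reduction of the parameter is irreducible on $I_r$.

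The class of representations with such parameters is stable under twisting. So it contains the local component at $r$ of every newform which occurs in $h(L\tau)$. Now (2) follows from local--global compatibility.
\end{proof}

\section{Congruences in elliptic modular forms}
In this section we fix a weight $2\le w<p$ and coprime integers $L\ge5$ and $M$ with $p\mid M$. Let $\Sigma$ be the set of primes dividing $LM$, and let $\Gal_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified at the primes outside $\Sigma$. We also fix a representation $\rb:\Gal_\Sigma\to GL_2(\Fb)$ which arises from $S_w(\Gamma_1(L))$ and is irreducible over $\Q(\zeta_p)$. For a cusp form $f$ modulo $p$, we write $c(f;m)$ for its Fourier coefficients and $f[\rb]$ for its component in the generalized Hecke eigenspace of $\rb$.

\begin{defn}
A Taylor--Wiles set of level $\nu\geq 1$ is a finite set $Q$ of primes $q\notin\Sigma$ such that $q\equiv1\pmod{p^\nu}$, each $\rb(\Frob_q)$ has distinct eigenvalues, and the map
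$$
H^1(\Gal_\Sigma,\ad^0\rb(1))\longrightarrow\bigoplus_{q\in Q}H^1(\Q_q,\ad^0\rb(1))
$$
is injective.
\end{defn}

Let $\Delta_q$ be the Sylow $p$-subgroup of $(\Z/q\Z)^\times$. Put $\Delta_Q=\prod_{q\in Q}\Delta_q$ and $N_Q=\sum_{\delta\in\Delta_Q}\delta$. Let $\Gamma_Q$ be the kernel of the natural map $\Gamma_1(L)\cap\Gamma_0(\prod q)\to\Delta_Q$. The group $\Delta_Q$ acts on $S_w(\Gamma_Q,\Fb)$ by diamond operators.

\begin{thm}\label{elliptic}
Given integers $b$ and $s\geq 0$, there is $\nu$ with the following property. Let $Q$ be a Taylor--Wiles set of level $\nu$ with $s$ elements, and let $f\in S_w(\Gamma_Q,\Fb)$ satisfy $N_Qf[\rb]\ne0$. Then $c(f;m)\ne0$ for some $m\equiv b\pmod M$.
\end{thm}

We prove this after two lemmas. We may assume that $b>0$, and we write $b=b_0u$ with $b_0=\prod_{\ell\mid M}\ell^{e_\ell}$ and $(u,M)=1$.

Let $\mathfrak o$ be the ring of Witt vectors of $\Fb$. Consider the $\mathfrak o$-algebra generated by the operators $T_\ell$ and $\langle\ell\rangle$, $\ell\notin\Sigma\cup Q$, on $S_w(\Gamma_Q,\mathfrak o)$. Let $\TT$ be its localization at $\rb$. This ring is reduced and $p$-torsion free, and it carries a Galois representation $\rho_\TT:\Gal_\Q\to GL_2(\TT)$ which lifts $\rb$.

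\begin{lem}\label{kill}
Let $f\in S_w(\Gamma_Q,\Fb)$ satisfy $c(f;m)=0$ for all $m\equiv b\pmod M$. Put $g_1=T_{b_0}f[\rb]$.
\begin{enumerate}
\item If $w\ne(p+1)/2$, then $T_pg_1=0$.
\item If $w=(p+1)/2$, then for every $\sigma\in I_p$ the entries of $\rho_\TT(\sigma)^2-1$ annihilate $g_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $g=T_{b_0}f$. Then $c(g;m)=c(f;b_0m)=0$ for $m\equiv u\pmod M$. Suppose now that $mt^2\equiv u\pmod M$. There are only finitely many endomorphisms of $S_w(\Gamma_Q,\mathbb F_p)$. So we can find distinct primes $\ell,\ell'\nmid m$, both congruent to $t$ modulo $M$ and to $1$ modulo $L\prod q$, with $T_\ell=T_{\ell'}$ on this space. Then
$$
0=c(g;m\ell\ell')=c(T_\ell^2g;m)=c(g;m\ell^2)+\ell^{w-1}c(g;m)=\ell^{w-1}c(g;m).
$$
Thus the coefficients of $g$ vanish on the whole square class of $u$. In other words,
$$
\sum_{\eta^2=1}\eta(u)\,g\otimes\eta=0,
$$
where $\eta$ runs over Dirichlet characters modulo $M$.

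Let $\chi$ be the Legendre symbol modulo $p$. Twisting by $\chi$ is $\theta^{(p-1)/2}$, so all terms of this sum are forms modulo $p$ of weight $w+p^2-1$ and of level prime to $p$. We take the $\rb$-component. The form $g[\rb\otimes\eta]$ is zero if $\eta$ is ramified at a prime other than $p$. Put $g_2=\chi(u)g[\rb\otimes\chi]$. Then the coefficients of $\theta g_1+\theta^{(p+1)/2}g_2$ vanish at all indices which are prime to every $\ell\mid M$, $\ell\ne p$. By Lemma \ref{sieve},
\begin{equation}\label{twist}
\theta g_1=-\theta^{(p+1)/2}g_2 .
\end{equation}
We may assume that $g_1\ne0$. Then $g_2\ne0$.

If $w<(p+1)/2$, the right side of \eqref{twist} has filtration $w+(p+1)^2/2$ and the left side has filtration $w+p+1$. This is impossible.

If $w>(p+1)/2$, we use that $g_1+\theta^{(p-1)/2}g_2=(T_pg_1)(p\tau)$ by \eqref{twist}. The left side has filtration at most $w+(p^2-1)/2<pw$. Therefore $T_pg_1=0$.

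Finally let $w=(p+1)/2$. Both $\rb$ and $\rb\otimes\chi$ arise in weight $w$. By the theorems of Deligne and Fontaine \cite[Theorems 2.5, 2.6]{edixhoven}, such a representation is either ordinary, or irreducible at $p$ with inertial characters $\omega_2^{w-1}$ and $\omega_2^{p(w-1)}$. Here $\omega_2$ is a fundamental character of level $2$. The ratio of these two characters is not $\chi$, because $w-1\not\equiv(p+1)/2\pmod{p+1}$. So both representations are ordinary.

Let $A$ be the quotient of $\TT$ by the annihilator of $g_1$, with its representation $\rho_A$. Since $\theta$ is injective in weight $w$, \eqref{twist} identifies $A$ with the corresponding algebra for $g_2$, by $T_\ell\mapsto\chi(\ell)T_\ell$. Hence $\rho_A\otimes\chi$ is the representation attached to $g_2$. By ordinarity \cite{wiles}, each of $\rho_A$ and $\rho_A\otimes\chi$ has a free direct summand of rank one on which $I_p$ acts by the $(w-1)$-st power of the cyclotomic character modulo $p$, which is $\chi$. These two summands are residually distinct. Thus $\rho_A|_{I_p}\cong\chi\oplus1$, and (2) follows.
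\end{proof}

We now introduce deformation rings, for which we refer to \cite[\S3]{gee}. They are formed over a finite field of definition of $\rb$ and then extended to $\mathfrak o$. Let $\varepsilon$ be the cyclotomic character. We write $\det\rho_\TT=\varepsilon^{w-1}\phi\kappa^2$, where $\phi$ has order prime to $p$ and $\kappa$ has $p$-power order. The character $\phi$ does not depend on $Q$, and $\kappa$ is unramified at the primes dividing $M$. Put $\rho'=\rho_\TT\otimes\kappa^{-1}$.

For $\ell\in\Sigma$, let $R_\ell$ be the following framed local deformation ring of $\rb$ with determinant $\varepsilon^{w-1}\phi$.
\begin{itemize}
\item For $\ell\mid L$, it is the maximal reduced $p$-torsion free quotient of the unrestricted ring. Then $\dim R_\ell/p=3$.
\item For $\ell\mid M$, $\ell\ne p$, it is the ring of unramified lifts. This is a power series ring in $3$ variables over $\mathfrak o$.
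\item For $\ell=p$, it is the ring of Fontaine--Laffaille lifts of weights $0$ and $w-1$. This is a power series ring in $4$ variables over $\mathfrak o$ \cite[\S2.4.1]{cht}.
\end{itemize}
Let $R^{\rm loc}$ be their completed tensor product, so that $\dim R^{\rm loc}/p=3|\Sigma|+1$. Let $R_Q$ be the global deformation ring of $\rb$ with this determinant and these local conditions, unramified outside $\Sigma\cup Q$. The representation $\rho'$ gives a map $R_Q\to\TT$. The corresponding ring with framings at $\Sigma$ is
$$
R_Q^\square=R_Q[[x_1,\dots,x_j]],\qquad j=4|\Sigma|-1.
$$
If $Q$ is a Taylor--Wiles set with $s$ elements, then $R_Q^\square$ is topologically generated over $R^{\rm loc}$ by $s+|\Sigma|-2$ elements \cite[Proposition 3.2.5 and its proof]{kisin}.

\begin{lem}\label{equation}
There is $\xi\in R^{\rm loc}$, independent of $Q$, with $\dim R^{\rm loc}/(p,\xi)\le3|\Sigma|$ and with the following property. If $f$ is as in Lemma \ref{kill} and $W=\TT f[\rb]$, then $\xi$ annihilates $W[[x_1,\dots,x_j]]$.
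\end{lem}
\begin{proof}
For $\ell\mid M$, $\ell\ne p$, let $\xi_\ell\in R_\ell$ be the trace of Frobenius on the $e_\ell$-th symmetric power of the universal lift. It is a monic polynomial in the trace of Frobenius, and that trace is not constant modulo $p$. So $\xi_\ell\not\equiv0\pmod p$. It acts on $W$ as $T_{\ell^{e_\ell}}$ times a unit.

Let $a\in R_p$ be the trace of Frobenius on the universal Fontaine--Laffaille module. It acts as $T_p$ times a unit, as one checks on newforms \cite{scholl}. Modulo $p$, $a$ is the diagonal entry of weight $0$ in the matrix of the divided Frobenius. This entry can be deformed with the determinant fixed. So $a\not\equiv0\pmod p$.

If $w\ne(p+1)/2$, put $\xi_p=a$. If $w=(p+1)/2$, we claim that the universal lift $\rho_p$ satisfies $\rho_p(\sigma)^2\not\equiv1\pmod p$ for some $\sigma\in I_p$. This is already true for $\rb$, unless $\rb$ is locally a sum $\chi_1\oplus\chi_2$ with $\chi_1|_{I_p}=\chi$ and $\chi_2$ unramified. In that case there is a non-split Fontaine--Laffaille extension of $\chi_2$ by $\chi_1$. Its class gives an upper triangular first order deformation in which the image of $I_p$ contains an element of order $p$. This proves the claim. We let $\xi_p$ be an entry of $\rho_p(\sigma)^2-1$ which is nonzero modulo $p$.

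Put $\xi=\xi_pa^{e_p}\prod_{\ell\mid M,\,\ell\ne p}\xi_\ell$. It is nonzero in the completed tensor product of the $R_\ell/p$ with $\ell\mid M$, which is a domain. This gives the bound on the dimension. By Lemma \ref{kill}, $\xi$ annihilates $W[[x_1,\dots,x_j]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elliptic}]
Let $R$ be the ring of power series in $s+|\Sigma|-2$ variables over $R^{\rm loc}/(p,\xi)$. It does not depend on $Q$, and $\dim R\le s+j-1$. Suppose that for every $\nu$ there is a counterexample $(Q,f)$. Put
$$
W=\TT f[\rb],\qquad Y=\mathrm{Hom}(W,\Fb)[[x_1,\dots,x_j]].
$$
By Lemma \ref{equation}, $Y$ is an $R$-module. In particular $R\neq 0$, and we denote its maximal ideal by $\mathfrak n$. The ring $\mathcal S=\Fb[\Delta_Q][[x_1,\dots,x_j]]$ also acts on $Y$, and the two actions commute. Let $\mathfrak a$ be the maximal ideal of $\mathcal S$.

Since $N_Q$ spans the socle of $\Fb[\Delta_Q]$, the form $f[\rb]$ generates a free $\Fb[\Delta_Q]$-submodule of $W$. So $Y$ maps onto $\mathcal S$, and
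\begin{equation}\label{lower}
\dim Y/\mathfrak a^eY\ge\binom{e+s+j-1}{s+j}\qquad\text{for }1\le e\le p^\nu .
\end{equation}

On the other hand, $Y/\mathfrak aY$ is dual to $W^{\Delta_Q}$, which lies in the $\rb$-part of $S_w(\Gamma_1(L)\cap\Gamma_0(\prod q),\Fb)$. No form which is new at $q\in Q$ contributes to this space, because the ratio of the eigenvalues of $\rb(\Frob_q)$ is not $q\equiv1$. Hence
$$
\dim Y/\mathfrak aY\le B:=2^s\dim S_w(\Gamma_1(L)).
$$
It follows that $\mathfrak n^BY\subset\mathfrak aY$, and so $\mathfrak n^{Be}Y\subset\mathfrak a^eY$.

Let $\delta_q$ generate $\Delta_q$. By local--global compatibility there is $\sigma\in I_q$ with $\tr\rho'(\sigma)=\delta_q^{1/2}+\delta_q^{-1/2}$. Therefore an element of $\mathfrak n$ acts as $(\delta_q-1)^2$ times a unit. The variables $x_1,\dots,x_j$ also come from $\mathfrak n$. Thus $\dim Y/\mathfrak nY\le2^sB$, and
$$
\dim Y/\mathfrak a^eY\le2^sB\,\dim_{\Fb}(R/\mathfrak n^{Be})=O(e^{s+j-1}),
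$$
with a constant independent of $\nu$. For $e=p^\nu$ and $\nu$ large, this contradicts \eqref{lower}.
\end{proof}

\section{Auxiliary primes}
To apply Theorem \ref{elliptic}, we have to write a theta component as a norm from level $\Gamma_Q$. Let $q\equiv1\pmod p$ be a split prime. We lift $\Delta_q$ to $\Z_q^\times$ and embed it in $SL_2(\Z_q)\subset G(\Z_q)$ by $\delta\mapsto\diag(\delta,\delta^{-1})$. We regard $\mathcal H_q\otimes\mathbb F_p$ as the space of $G(\Z_q)$-invariant elements of the $G(\Q_q)$-module $\mathbb F_p[G(\Q_q)/G(\Z_q)]$. The following lemma rests on the Brauer homomorphism of \cite{tv}.

\begin{lem}\label{smith}
Let $z\in G(\Q_q)$ act by scalars on $V_0$ and on $V_+\oplus V_-$. There are a monic polynomial $\sum_m\mathcal T_mt^m$ over $\mathcal H_q\otimes\mathbb F_p$, of degree at most $n(2n-1)$, and an element $\beta\in\mathbb F_p[G(\Q_q)/G(\Z_q)]$ such that
$$
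\sum_mz^m\mathcal T_m=\sum_{\delta\in\Delta_q}\delta\beta .
$$
\end{lem}
\begin{proof}
Let $\mathcal L=S(GL_1\times GL_1\times GL_{2n-2})$ be the centralizer of $\Delta_q$. For $\delta\ne1$, the eigenvalues $\delta$, $\delta^{-1}$ and $1$ are distinct modulo $q$. So a lattice which is stable under $\delta$ is the sum of its intersections with the three eigenspaces. Hence $\Delta_q$ fixes the subset $\mathcal L(\Q_q)/\mathcal L(\Z_q)$ of $G(\Q_q)/G(\Z_q)$ pointwise and acts freely on its complement.

We reduce the Satake isomorphisms modulo $p$, sending $q^{1/2}$ to $1$. They identify the Hecke algebras of $G$ and $\mathcal L$ with the invariants of the respective Weyl groups in $\mathbb F_p[X_*]$, where $X_*$ is the cocharacter lattice. The inclusion of the first algebra in the second sends $\mathcal T$ to the function
$$
l\longmapsto\sum_{v\in \mathcal U(\Q_q)/\mathcal U(\Z_q)}\mathcal T(lv),
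$$
where $\mathcal U$ is the unipotent radical of a parabolic subgroup with Levi factor $\mathcal L$. The terms with $v\ne1$ fall into free $\Delta_q$-orbits and cancel modulo $p$. So the inclusion is the restriction of functions to $\mathcal L$.

The element $z$ is central in $\mathcal L$. Translation by $z$ acts on the Hecke algebra of $\mathcal L$ as multiplication by some $\lambda\in X_*$. Put $\sum_m\mathcal T_mt^m=\prod_{\lambda'}(t-\lambda')$, where $\lambda'$ runs over the orbit of $\lambda$ under the Weyl group of $G$. This orbit has at most $\binom{2n}2$ elements. The function $\sum_m z^m\mathcal T_m$ is invariant under $\Delta_q$ and vanishes on $\mathcal L(\Q_q)/\mathcal L(\Z_q)$. It is therefore supported on free orbits, and so it is a norm.
\end{proof}

The next lemma is a variant of the usual choice of Taylor--Wiles primes \cite[Theorem 2.49]{ddt}.

\begin{lem}\label{primes}
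Let $\rb$ be as in Section 4, and suppose that it is irreducible on $I_r$ for an odd split prime $r\ne p$. Put $s=\dim H^1(\Gal_\Sigma,\ad^0\rb(1))$. Let $\mathfrak f$ be a multiple of $p^\nu$ which is prime to $r$. Then there is a Taylor--Wiles set $Q$ of level $\nu$ with $s$ elements, such that each $q\in Q$ has the form $q=\varpi_q\overline\varpi_q$ with
$$
\varpi_q\in1+\mathfrak f\OO\qquad\text{and}\qquad\varpi_q/\overline\varpi_q\notin(\Z_r^\times)^r .
$$
\end{lem}
\begin{proof}
Let $H$ be the ray class field of $K$ modulo $\mathfrak f$. It is Galois over $\Q$, unramified at $r$, and contains $\zeta_{p^\nu}$. The character $\varpi\mapsto\varpi/\overline\varpi$ of $(\OO/r^2)^\times$, with values in $\Z_r^\times/(\Z_r^\times)^r$, defines a cyclic extension $H'/H$ of degree $r$, which is Galois over $\Q$. The displayed conditions hold for all large $q$ which split completely in $H$ but not in $H'$.

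Let $\Gamma$ be the projective image of $\rb(\Gal_H)$. It contains the projective image of $I_r$, which is a non-abelian dihedral group. By Dickson's classification, $\Gamma$ is dihedral, $S_4$, $A_5$, or $PSL_2$ or $PGL_2$ of a finite field of characteristic $p$. None of these groups has a quotient of order $r$. So $\Gal_{H'}$ also has projective image $\Gamma$. Moreover $H^0(\Gamma,\ad^0\rb)=0$, and $H^1(\Gamma,\ad^0\rb)=0$ because $p\ge7$ \cite[Lemma 2.48]{ddt}.

Let $c$ be a cocycle with nonzero class in $H^1(\Gal_\Sigma,\ad^0\rb(1))$, and let $H''/H'$ be the extension cut out by $\ad^0\rb$. By inflation and restriction, first to $H'$ and then to $H''$, the set $c(\Gal_{H''})$ spans a nonzero subspace $Y$ of $\ad^0\rb$. The semisimple elements of $\rb(\Gal_H)$ span $M_2(\Fb)$. So one of them, say $\gamma$, satisfies $\tr(\gamma Y)\ne0$. Then $\gamma$ has distinct eigenvalues and $Y\not\subset(\ad\gamma-1)\ad^0\rb$.

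Choose $\sigma_0\in\Gal_H\setminus\Gal_{H'}$ with the same projective image as $\gamma$. For $\sigma_1\in\Gal_{H''}$ we have $c(\sigma_1\sigma_0)=c(\sigma_1)+c(\sigma_0)$. Hence some $\sigma=\sigma_1\sigma_0$ satisfies $c(\sigma)\notin(\sigma-1)\ad^0\rb$. Chebotarev's theorem now gives infinitely many primes $q$ of the required form at which the class of $c$ is nonzero. Repeating this $s$ times, each time with a class which vanishes at the primes already chosen, we obtain $Q$.
\end{proof}

\section{Congruences in Hermitian modular forms}
Let $(M,d)=1$. We say that $T_0\in\Her_n(\OO/M\OO)$ has corank at most one if its rank modulo every prime ideal dividing $M$ is at least $n-1$. An example is $\diag(b,1,\dots,1)$ for any $b\in\Z$. We first prove a result for forms which need not be eigenforms.

\begin{thm}\label{general}
Let $2\le n<k<p$ and $p\ge7$. Let $F\in S_k^n$ be integral of level $N$, and let $M$ be a multiple of $p$ which is coprime to $Nd$. Suppose that, for some odd split prime $r\nmid M$, the representation of $G(\Q_r)$ generated by $\overline F$ is large. Then for every $T_0\in\Her_n(\OO/M\OO)$ of corank at most one there is $T\equiv T_0\pmod M$ with $a_F(T)\not\equiv0\pmod\pp$.
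\end{thm}
\begin{proof}
Suppose that there is no such $T$. Let $\Omega$ be the set of $T\in\prod_{\ell\mid M}\Her_n(\OO_\ell)$ of corank at most one with $\det T\equiv\det T_0\pmod M$. Since the primes dividing $M$ are unramified in $K$, every $T\in\Omega$ is equivalent to $\diag(\det T,1,\dots,1)$ under $\prod_{\ell\mid M} SL_n(\OO_\ell)$. By strong approximation and \eqref{action}, we get $F_\Omega\equiv0\pmod\pp$. Let $\mathcal V$ be the $\Zb$-span of the translates of $F$ under the groups $G(\Q_\ell)$, for split $\ell\nmid M$. By \eqref{commute} and Lemma \ref{integral},
\begin{equation}\label{vanish}
\Phi_\Omega\equiv0\pmod\pp\qquad\text{for all }\Phi\in\mathcal V .
\end{equation}

\smallskip
\noindent\emph{Step 1: choice of a translate.}
The algebras $\mathcal H_q$, for split $q\nmid NMr$, generate from $\overline F$ a finite dimensional space. Every element of these algebras satisfies, on the forms of level $N$, a polynomial of bounded degree over a fixed number field. So its eigenvalues modulo $\pp$ lie in a fixed finite field $\mathbb F_0$. Let $\mathbb F_1$ be a finite field containing the roots of all monic polynomials of degree at most $n(2n-1)$ over $\mathbb F_0$.

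Choose $X$ and $i$ as in the definition of a large representation, with $i$ so large that Proposition \ref{type} applies and
\begin{equation}\label{order}
r^{\,i-1-v_r(n)}>|\mathbb F_1| .
\end{equation}
As $U_{2i}$ is a pro-$r$ group, there is $F'\in\Zb[G(\Q_r)]F$ with $\overline{F'}\ne0$ on which $U_{2i}$ acts by $\epsilon_{X,i}$. The algebras $\mathcal H_q$ commute with $G(\Q_r)$. After applying a suitable $\Zb$-linear combination of products of their elements, we may assume that $F'\in\mathcal V$ also reduces to a common eigenvector of all the $\mathcal H_q$, with eigenvalues in $\mathbb F_0$.

\smallskip
\noindent\emph{Step 2: choice of a theta component.}
By Lemma \ref{index}, there are $S$ of size $n-1$, invertible at the primes dividing $M$, and $x_0$ such that $h=h_{S,x_0}(F')$ has nonzero reduction. Its weight is $w=k-n+1$, and $2\le w<p$.

Choose a lattice $\Lambda=\prod\Lambda_\ell$, with $\OO_\ell$-lattices $\Lambda_\ell$, such that $\mathbf t(y)F'=F'$ for $y\in\Lambda$. We take $\Lambda_\ell=\OO_\ell^{n-1}$ for $\ell\nmid Nr$, and by Proposition \ref{type} we may take $\Lambda_r=r^{2i}\OO_r^{n-1}$. Let $\varphi$ be $\vol(\Lambda)^{-1}$ times the characteristic function of $x_0+\Lambda$. Then $h=h(F',S,\varphi)$.

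Let $L$ be a multiple of $Ndr$, coprime to $M$, such that $S$ is unimodular and $x_0$ is integral outside $L$, and such that the principal congruence subgroup of level $L$ in $SL_2(\widehat\Z)$ fixes $F'$ and $\varphi$. Choose $\rb$ such that the reduction of $h(L\tau)\in S_w(\Gamma_1(L^2))$ has a nonzero $\rb$-component. By Proposition \ref{type}, $\rb$ is irreducible on $I_r$, and hence over $\Q(\zeta_p)$. We are in the situation of Section 4, with $L^2$ in place of $L$.

\smallskip
\noindent\emph{Step 3: choice of the auxiliary primes.}
Let $\nu\ge1$. Take $Q$ from Lemma \ref{primes}, with $\mathfrak f$ divisible by $p^\nu$ and by a high power of every prime $\ell\mid L$, $\ell\ne r$. For $q\in Q$ put
$$
u_q=(\varpi_q/\overline\varpi_q)^{(r-1)r^{2i-1}},
$$
and let $z_q$ be the component of $\mathbf z(u_q)$ in $G(\Q_q)$. The number $u_q-1$ has valuation exactly $2i$ at $r$. So the component of $\mathbf z(u_q)$ at $r$ lies in $U_{2i}$. Since $\tr X=0$, it acts on $F'$ by
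$$
\zeta_q=\psi\big(r^{-3i}n(u_q-1)\tr E\big),
$$
where the argument is taken in $\Q_r$. As $\tr E=-r$, this root of unity has order $r^{i-1-v_r(n)}$. By \eqref{order}, its reduction does not lie in $\mathbb F_1$.

Let $u=\prod u_q^{m_q}$ with $m_q\ge0$. Outside $Q$, $u$ is a unit, and it is close to $1$ at the primes $\ell\mid L$, $\ell\ne r$. Therefore
$$
\mathbf z(u)F'=\prod_{q\in Q}(\zeta_qz_q)^{m_q}F' .
$$
Outside $Q$, multiplication by $u$ preserves $x_0+\Lambda$. At $r$ this follows from $x_0\in\OO_r^{n-1}$. Hence, by \eqref{rotate} and Lemma \ref{theta}(2),
$$
h(\mathbf z(u)F',S,\varphi)=\prod_{q\in Q}\vol\big(\OO_q^{n-1}\cap u^n\OO_q^{n-1}\big)\cdot h\equiv h\pmod\pp,
$$
because each volume is a power of $q\equiv1\pmod p$. Thus
\begin{equation}\label{eigen}
h\Big(\prod_{q\in Q}z_q^{m_q}F',S,\varphi\Big)\equiv\prod_{q\in Q}\zeta_q^{-m_q}\cdot h\pmod\pp .
\end{equation}

\smallskip
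\noindent\emph{Step 4: $h$ is a norm.}
An element of $\mathbb F_p[G(\Q_q)/G(\Z_q)]$ can be applied to $\overline{F'}$. We apply the identities of Lemma \ref{smith} for the elements $z_q$, $q\in Q$. This gives $\Phi\in\Zb[\prod_{q\in Q}G(\Q_q)]F'$ and monic polynomials $P_q\in\mathbb F_0[t]$ of degree at most $n(2n-1)$ with
$$
N_Q\overline\Phi=\prod_{q\in Q}P_q(z_q)\overline{F'} .
$$
On $\Zb[\prod_{q\in Q}G(\Q_q)]F'$, the value of $h(\,\cdot\,,S,\varphi)$ is a linear combination of theta components $h_{S,x}$ with coefficients in $\Z[1/\prod q]$. So this map preserves integrality and congruences. By Lemma \ref{theta}, it commutes with $SL_2(\Z_q)$ for $q\in Q$. By \eqref{eigen},
$$
N_Q\,h(\Phi,S,\varphi)\equiv c\,h\pmod\pp,\qquad c=\prod_{q\in Q}P_q(\zeta_q^{-1}).
$$
Here $c\ne0$, since the roots of the $P_q$ lie in $\mathbb F_1$.

For each $q\in Q$, average $h(\Phi,S,\varphi)$ over the kernel of the map from the Iwahori subgroup of $SL_2(\Z_q)$ onto $\Delta_q$. Call the result $h_Q$. These kernels have pro-order prime to $p$, are normalized by $\Delta_q$, and fix $h$. So $h_Q$ is integral and $N_Qh_Q\equiv c\,h\pmod\pp$. The reduction $f$ of $h_Q(L\tau)$ therefore lies in $S_w(\Gamma_Q,\Fb)$ and satisfies $N_Qf[\rb]\ne0$.

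On the other hand, $h_Q=h(\Phi',S,\varphi)$, where $\Phi'\in\mathcal V$ is the corresponding average of $\Phi$. The coefficient of $h_Q$ at $D$ is a combination of coefficients $a_{\Phi'}(T)$ for which $T$ has lower right block $S$ and $\det T=D\det S$. By \eqref{vanish},
$$
c(f;m)=0\qquad\text{for all }m\equiv L\det T_0/\det S\pmod M .
$$
This progression, the level $L$, the representation $\rb$ and the number $s=|Q|$ do not depend on $\nu$. For large $\nu$ we have a contradiction to Theorem \ref{elliptic}.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{main}
Let $n\ge2$ and $k>n$. Let $F\in S_k^n$ be an integral form of level $N$ which is regular at two distinct primes $r$ and $r'$. Suppose that
\begin{equation}\label{conditions}
p>\max(k,5),\qquad p\nmid Nd,\qquad F\not\equiv0\pmod\pp,\qquad\pp\text{ is good at }r\text{ and }r'.
\end{equation}
Then for every $M$ coprime to $Nd$ and every $T_0\in\Her_n(\OO/M\OO)$ of corank at most one, there is $T\equiv T_0\pmod M$ with $a_F(T)\not\equiv0\pmod\pp$.

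In particular, let $F$ be a Hecke eigenform with coefficients in the ring of integers of a number field, and suppose that it is not of lifted type. Then this conclusion holds for all but finitely many $p$ and all $\pp\mid p$.
\end{thm}
\begin{proof}
Enlarging $M$ and lifting $T_0$, we may assume that $M=r^aM_1$ with $a\ge1$, $p\mid M_1$ and $r\nmid M_1$. Let $F_1$ be the part of the Fourier series of $F$ with $T\equiv T_0\pmod{r^a}$. By Proposition \ref{large}, Theorem \ref{general} applies to $F$ with the prime $r'$ and the modulus $pr^a$. It shows that $\overline F_1\ne0$.

By \eqref{action}, $\overline F_1$ lies in the representation of $G(\Q_r)$ generated by $\overline F$. So it generates a large representation, again by Proposition \ref{large}. The level of $F_1$ is prime to $M_1$. We now apply Theorem \ref{general} to $F_1$ with the prime $r$ and the modulus $M_1$. This proves the first assertion. For the second, note that the conditions \eqref{conditions} exclude only finitely many $p$.
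\end{proof}

\subsection{$U(p)$ congruences}
For $p\nmid Nd$ we put
$$
F\mid U(p)=\sum_{p\,\mid\,\det T}a_F(T)e(\tr TZ).
$$

\begin{cor}\label{up}
Let $n\ge2$ and $k>n$. Let $F\in S_k^n$ have coefficients in the ring of integers of a number field. Suppose that, for some $r$, one of the nonzero $\mathcal H_r$-eigencomponents of $F$ is regular at $r$. Then $F\mid U(p)\not\equiv0\pmod\pp$ for all but finitely many $p$ and all $\pp\mid p$.
\end{cor}
\begin{proof}
The component is $\mathcal TF$ for some $\mathcal T\in\mathcal H_r\otimes\overline\Q$. For almost all $p$, the operator $\mathcal T$ is $\pp$-integral, $\mathcal TF\not\equiv0\pmod\pp$, and $\pp$ is good at $r$. By Proposition \ref{large}, $\overline F$ then generates a large representation. We apply Theorem \ref{general} with $M=p$ and $T_0=\diag(0,1,\dots,1)$.
\end{proof}

For symmetric forms of degree $2$ over $\Q(i)$, \cite[Theorem 8.2]{ms} gives two possible filtrations for the $(p+2-k)$-th iterate of the heat operator, namely $2p+4-k$ and $p+5-k$. For the forms in Corollary \ref{up}, the second value occurs for only finitely many $p$.

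\subsection{Ramanujan-type congruences}
We say that an integral form $F$ has a congruence at $b\pmod M$ if $a_F(T)\equiv0\pmod\pp$ whenever $\det T\equiv b\pmod M$. The following corollary makes no exception for special weights, and so it covers the prime $p=2k-3$ left out in \cite[Theorem 8.4]{ms}. It says that a single congruence among the Fourier coefficients forces a congruence among the Satake parameters at almost every split prime.

\begin{cor}\label{ram}
Let $2\le n<k<p$, $p\ge7$ and $(pM,Nd)=1$. Let $F\in S_k^n$ be an integral Hecke eigenform of level $N$ with $\overline F\ne0$. If $F$ has a congruence at some $b\pmod M$, then at every odd split prime $r\nmid pMN$ its Satake parameters satisfy
$$
\prod_{i\ne j}(\alpha_i/\alpha_j-r)\equiv0\pmod\pp .
$$
\end{cor}
\begin{proof}
Otherwise $F$ is regular at $r$ and $\pp$ is good at $r$. Then Proposition \ref{large} and Theorem \ref{general}, with the modulus $pM$, give a contradiction.
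\end{proof}

\begin{rmk}
At the primes dividing $Nd$, coefficients can vanish on a progression for trivial reasons. For example, $4\det T\not\equiv1\pmod4$ in degree $2$ and level one over $\Q(i)$. We do not classify the congruences whose modulus is composed of such primes. However, Theorem \ref{main} applies to every subseries of $F$ which is cut out by congruence conditions at these primes and is nonzero modulo $\pp$, because such a subseries has the same Satake parameters at $r$ and $r'$. So, under \eqref{conditions}, a congruence on an arbitrary progression already holds on the progression obtained by keeping only the part of the modulus at $Nd$.
\end{rmk}

\section{Examples}
\subsection{Forms which are not lifts}
Let $K=\Q(i)$, $n=2$ and $N=1$. Let $F$ be a cuspidal eigenform of weight $k$ with algebraic integer coefficients, and let $D_r(F)$ be the product in Corollary \ref{ram}. It can be computed from the Hecke eigenvalues at $r$, and it is nonzero if $F$ is tempered at $r$. Suppose that $p>\max(k,5)$, $p\ne13$ and $F\not\equiv0\pmod\pp$, and that $\pp\nmid D_5(F)D_{13}(F)$. By Theorem \ref{main}, $F$ has no congruence modulo $\pp$ on any progression with odd modulus.

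\subsection{Lifts}
Let $F$ be a cusp form in the Maass space over $\Q(i)$ with coefficients in $\Z$. By \cite{krieg},
$$
a_F(T)=\sum_{t}t^{k-1}c(4\det T/t^2),
$$
where $t$ runs over the divisors of the content of $T$. Up to powers of $2$, the $c(D)$ are the coefficients of a cusp form $f$ of weight $k-1$ on $\Gamma_1(4)$. So $F\mid U(p)\equiv0\pmod p$ if and only if $T_pf\equiv0\pmod p$. Moreover, for every $p$ there are infinitely many primes $\ell$ with $T_\ell f\equiv0\pmod p$ \cite{serre}. For each of them,
$$
a_F(T)\equiv0\pmod p\qquad\text{whenever }4\det T\equiv\ell\pmod{\ell^2}.
$$

Next let $n\geq 2$ and $K$ be arbitrary. Let $F$ be a theta series of a positive definite Hermitian lattice of rank $n$, with a power of the determinant as harmonic polynomial. The determinants of its indices lie in a single class modulo norms from $K$. So for almost all inert primes $\ell$ we have $a_F(T)=0$ whenever $\det T\equiv\ell\pmod{\ell^2}$.

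Thus both families have congruences modulo every $p$, and the hypothesis on the Satake parameters in Theorem \ref{main} cannot be dropped. We have not proved that every form of lifted type behaves in this way.

\end{document}
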